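\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,float,hyperref}
\usepackage[T1]{fontenc}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{thmmain}{Theorem}
\renewcommand{\thethmmain}{\Alph{thmmain}}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\def\p{\mathbb{P}}
\def\s{\mathbb{S}}
\def\E{\mathbb{E}}
\def\cO{\mathcal{O}}
\def\ld{\lambda}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\per}{perm}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Var}{Var}
\def\rk{\operatorname{\mathbf{R}}}
\def\brk{\operatorname{\underline{\mathbf{R}}}}
\def\bwrk{\operatorname{\underline{\mathbf{WR}}}}

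\title[The border rank of the permanent tensor]{The border rank of the permanent tensor is $\Omega(2^n/\sqrt{\log n})$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
J.~I.~Han proved that $2^{n-1}$ symmetric simple tensors are needed to approximate the $n\times n$ permanent tensor, that is, the monomial $x_1\cdots x_n$. We show that in characteristic zero $\Omega(2^n/\sqrt{\log n})$ simple tensors are needed even when no symmetry is imposed on them. The earlier lower bounds for this problem have order $2^n/\sqrt n$. Our bound holds for the dual generator of every complete intersection of $n$ quadrics in $n$ variables. We also show that the exact value $2^{n-1}$ persists when symmetry is imposed on only $n-2$ of the factors. The proof writes the rank of a higher-order Koszul flattening as an expectation over the Krawtchouk ensemble.
\end{abstract}
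\maketitle

\section{Introduction}

Let $\Bbbk$ be a field of characteristic zero and let $e_1,\dots,e_n$ be a basis of $V=\Bbbk^n$. Glynn's formula \cite{Gly10}
\begin{equation}\label{eqn:Glynn}
\per_n:=\sum_{\sigma\in\mathfrak S_n}e_{\sigma(1)}\otimes\cdots\otimes e_{\sigma(n)}
=\frac1{2^{n-1}}\sum_{\substack{\delta\in\{\pm1\}^n\\ \delta_1=1}}\delta_1\cdots\delta_n\Big(\sum_{i=1}^n\delta_ie_i\Big)^{\otimes n}
\end{equation}
expresses the permanent tensor by $2^{n-1}$ simple tensors. It is the tensor form of the polarization identity for $x_1\cdots x_n$.

The \emph{rank} $\rk(T)$ of $T\in V^{\otimes n}$ is the least number of simple tensors $v_1\otimes\cdots\otimes v_n$ whose sum is $T$. The \emph{border rank} $\brk(T)$ is the least $r$ for which $T$ belongs to the Zariski closure of $\{T':\rk(T')\le r\}$. For symmetric $T$, allowing only summands $a\,v^{\otimes n}$ gives the \emph{Waring rank} and the \emph{border Waring rank} $\bwrk(T)$. Thus $\brk(T)\le\bwrk(T)$, and the border rank is the smallest of the four numbers.

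Formula \eqref{eqn:Glynn} is known to be optimal for the other three. Ranestad and Schreyer \cite{RS11} proved this for the Waring rank, and K.~Han, Ju, T.~Kim, Y.~Kim, and Sim \cite{HJKKS26} proved it for the tensor rank. Using a Young flattening proposed by Oeding \cite{Oed16}, J.~I.~Han \cite{Han26} proved
\begin{equation}\label{eqn:Han}
\bwrk(\per_n)=2^{n-1}.
\end{equation}
Whether \eqref{eqn:Han} remains true without the symmetry of the summands is left open in \cite[Section 4.2]{Han26}.

For small $n$, one has $\brk(\per_3)=4$ \cite{DM19}, and J.~I.~Han, Ju, and Y.~Kim \cite{HJK25} obtained the lower bounds $8,15,29,55$ for $n=4,5,6,7$ by computing higher-order Koszul flattenings. For general $n$, the ordinary flattening gives
\[
\brk(\per_n)\ge\binom n{\lfloor n/2\rfloor}\sim\sqrt{\frac2\pi}\,\frac{2^n}{\sqrt n}
\]
(see \cite{NW97,Der16}). An improvement by one is recorded in \cite[Section 1]{Han26}. We know of no bound in the literature with a larger order of growth. Table~\ref{table:previous} shows the situation.

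\begin{table}[H]
\begin{tabular}{|l|c|c|}
\hline
 & symmetric summands & arbitrary summands\\
\hline
exact decompositions & $2^{n-1}$ \cite{RS11} & $2^{n-1}$ \cite{HJKKS26}\\
limits of decompositions & $2^{n-1}$ \cite{Han26} & $\Omega(2^n/\sqrt n)$\\
\hline
\end{tabular}
\caption{Previous lower bounds on the number of summands for $\per_n$}
\label{table:previous}
\end{table}

Our main result removes the symmetry from \eqref{eqn:Han} at the cost of a factor $O(\sqrt{\log n})$. It applies to a larger class of tensors. A symmetric tensor $F\in V^{\otimes n}$ is the same as a linear functional on the space $S_n$ of forms of degree $n$ in $S=\Sym V^*=\Bbbk[y_1,\dots,y_n]$. If $q_1,\dots,q_n\in S$ is a regular sequence of quadrics, then $(q_1,\dots,q_n)_n$ is a hyperplane in $S_n$. A nonzero $F$ vanishing on this hyperplane is a \emph{dual generator} of $(q_1,\dots,q_n)$. For example, $\per_n$ is a dual generator of $(y_1^2,\dots,y_n^2)$.

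\begin{thmintro}\label{thm:A}
There is an absolute constant $c>0$ such that, for all $n\ge2$,
\[
c\,\frac{2^n}{\sqrt{\log n}}\le\brk(\per_n)\le2^{n-1}.
\]
The lower bound holds for every dual generator $F\in V^{\otimes n}$ of a regular sequence of $n$ quadrics.
\end{thmintro}

Hence Glynn's formula is optimal up to a factor $O(\sqrt{\log n})$ even when limits and non-symmetric summands are allowed together. We do not determine $\brk(\per_n)$ exactly. We do keep the exact value when two of the factors are free.

\begin{thmintro}\label{thm:B}
Let $n\ge3$. The tensor $\per_n$ lies in the Zariski closure of the set of tensors
\[
\sum_{i=1}^r u_i\otimes v_i^{\otimes(n-2)}\otimes w_i\qquad(u_i,v_i,w_i\in V)
\]
if and only if $r\ge2^{n-1}$.
\end{thmintro}

Theorem~\ref{thm:B} contains \eqref{eqn:Han}, and our proofs do not use \eqref{eqn:Han}.

The flattening in \cite{Han26} is attached to a single partition, the staircase. For Theorem~\ref{thm:A} we use instead a direct sum of the higher-order Koszul flattenings of \cite{LO15,HOOS19}, which are defined on all of $V^{\otimes n}$. On a symmetric tensor, this sum splits into Young flattenings indexed by all partitions in a rectangle. The resulting lower bound is an average over these partitions, with the weights of the Krawtchouk ensemble \cite{Joh01,NPS21}. We estimate each term by the Koszul complex of $q_1,\dots,q_n$ and Bott's theorem. The estimate is effective because a random partition is very close to a staircase.

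\section{Vector bundles, flattenings, and random partitions}\label{sec:prelim}

All our lower bounds come from ranks of matrices, so we may assume that $\Bbbk$ is algebraically closed. Put $N=n-1$. Let $\p=\p^N$ be the space of lines in $V$, and let $Q=(V\otimes\cO)/\cO(-1)$. The bundle $Q$ has rank $N$ and determinant $\cO(1)$. We write $\bigwedge V$ for the whole exterior algebra, $\s_\ld$ for the Schur functor of a partition $\ld$, and $\ld'$ for the conjugate partition. Logarithms are natural, and $[w^i]f$ is the coefficient of $w^i$ in $f$.

\subsection{Bott's theorem and Cauchy's formula}
To $\ld=(\ld_1\ge\cdots\ge\ld_N\ge0)$ we attach the set and the polynomial
\[
X=X(\ld)=\{\ld_i+N-i\mid1\le i\le N\},\qquad P_X(t)=\frac1{N!}\prod_{z\in X}(z-t).
\]

\begin{theorem}[{Bott; see \cite[Chapter 4]{Wey03}}]\label{thm:Bott}
Let $t$ be an integer. Then $H^i(\s_\ld Q(-t-1))=0$ unless $t\notin X$ and $i=\#\{z\in X\mid z<t\}$. In that case this group is an irreducible $\GL(V)$-module. Moreover,
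\[
\chi(\s_\ld Q(-t-1))=P_X(t)\rank\s_\ld Q.
\]
\end{theorem}

We also use Cauchy's formula \cite[Section 2.3]{Wey03}, which is functorial in $W$:
\begin{equation}\label{eqn:Cauchy}
\Big(\bigwedge W\Big)^{\otimes m}\cong\bigwedge(W\otimes\Bbbk^m)\cong\bigoplus_\ld\s_\ld W\otimes\s_{\ld'}\Bbbk^m.
\end{equation}

\subsection{Higher-order Koszul flattening}\label{subsec:Koszul}
For a symmetric tensor $F\in V^{\otimes n}$ and a vector bundle $E$ on $\p$, let $\rho_F(E)$ be the rank of the bilinear form
\begin{equation}\label{eqn:pairing}
H^0(E)\times H^0(E^*(n))\longrightarrow H^0(\cO(n))=S_n\xrightarrow{\ F\ }\Bbbk.
\end{equation}
This is the vector bundle construction of Landsberg and Ottaviani \cite{LO13}. The number $\rho_F(E)$ is additive on direct sums of bundles.

Write $n=m+2k$ with $m,k\ge1$, and put
\[
A=(V^*)^{\otimes k}\otimes\Big(\bigwedge V\Big)^{\otimes m},\qquad B=\Big(\bigwedge V\Big)^{\otimes m}\otimes V^{\otimes k}.
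\]
For $T=v_1\otimes\cdots\otimes v_n$, let $\Phi_k(T):A\to B$ send $\xi_1\otimes\cdots\otimes\xi_k\otimes a_1\otimes\cdots\otimes a_m$ to
\[
\xi_1(v_1)\cdots\xi_k(v_k)\;(v_{k+1}\wedge a_1)\otimes\cdots\otimes(v_{k+m}\wedge a_m)\otimes v_{k+m+1}\otimes\cdots\otimes v_n.
\]
Extend $\Phi_k$ linearly to $V^{\otimes n}$. Its graded pieces are higher-order Koszul flattenings in the sense of \cite[Section 5.1]{HOOS19}. Wedging with a nonzero vector has rank $2^N$ on $\bigwedge V$, so $\Phi_k$ has rank $2^{Nm}$ at every nonzero simple tensor. Matrix rank is subadditive and lower semicontinuous, hence
\begin{equation}\label{eqn:rank_method}
\brk(T)\ge2^{-Nm}\rank\Phi_k(T).
\end{equation}

\begin{lemma}\label{lem:split}
If $F\in V^{\otimes n}$ is symmetric, then
\[
\rank\Phi_k(F)=\sum_\ld\rho_F(\s_\ld Q(k))\,\dim\s_{\ld'}\Bbbk^m,
\]
where $\ld$ runs over the partitions with at most $N$ rows and at most $m$ columns.
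\end{lemma}

\begin{proof}
The matrices $\Phi_k(v^{\otimes n})$ define a map of constant rank $\varphi:A\otimes\cO\to B\otimes\cO(n)$. The map $\bigwedge V\otimes\cO\to\bigwedge V\otimes\cO(1)$ given by $v\wedge-$ has image $\bigwedge Q$. So the image of $\varphi$ is
\[
E=\Big(\bigwedge Q\Big)^{\otimes m}(k)\cong\bigoplus_\ld\s_\ld Q(k)\otimes\s_{\ld'}\Bbbk^m,
\]
and the image of the transpose $\varphi^t:B^*\otimes\cO\to A^*\otimes\cO(n)$ is $E^*(n)$. Since $F$ is symmetric, $\Phi_k(F)$ is obtained by applying $F$ to the entries of $\varphi$. As a bilinear form on $A\times B^*$, it is therefore the pullback of \eqref{eqn:pairing} along
\[
A\to H^0(E)\qquad\text{and}\qquad B^*\to H^0(E^*(n)).
\]
It remains to show that these two maps are surjective.

By \eqref{eqn:Cauchy}, the first is a direct sum of maps $(V^*)^{\otimes k}\otimes\s_\ld V\to H^0(\s_\ld Q(k))$. When $\s_\ld Q\ne0$, such a map is nonzero and equivariant, and its target is irreducible. So it is surjective. For the second map, identify $(\bigwedge V)^*$ with $\bigwedge V$ by the wedge pairing. The transpose of $v\wedge-$ then becomes $v\wedge-$, up to a sign in each degree. Hence $\varphi^t$ agrees with $\varphi$ after constant changes of bases, and the same argument applies.
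\end{proof}

\subsection{The Krawtchouk ensemble}\label{subsec:ensemble}
Put $M=N+m-1$. The map $\ld\mapsto X(\ld)$ identifies the partitions in Lemma~\ref{lem:split} with the $N$-element subsets of $\{0,\dots,M\}$. By \eqref{eqn:Cauchy},
\[
\Pr(X)=2^{-Nm}\dim\s_\ld\Bbbk^N\cdot\dim\s_{\ld'}\Bbbk^m
\]
is a probability distribution on these subsets. Write $E_X=\s_\ld Q(k)$. For symmetric $F$, \eqref{eqn:rank_method} and Lemma~\ref{lem:split} give
\begin{equation}\label{eqn:average}
\brk(F)\ge\frac{\rank\Phi_k(F)}{2^{Nm}}=\E\left[\frac{\rho_F(E_X)}{\rank E_X}\right].
\end{equation}

This distribution is the Krawtchouk ensemble \cite{Joh01,NPS21}. We recall the facts we need. The \emph{Krawtchouk polynomials} $K_i\in\mathbb R[t]$ are defined by
\begin{equation}\label{eqn:generating}
\sum_{i\ge0}K_i(t)w^i=(1-w)^t(1+w)^{M-t}.
\end{equation}
The leading term of $K_i$ is $(-2t)^i/i!$. For $i,x\in\{0,\dots,M\}$, set
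\[
\psi_i(x)=2^{-M/2}\binom Mx^{1/2}\binom Mi^{-1/2}K_i(x),\qquad \alpha_i=\sqrt{(i+1)(M-i)}.
\]
The following are standard consequences of \eqref{eqn:generating}. The matrix $(\psi_i(x))$ is symmetric and orthogonal, and
\begin{gather}
\psi_{M-i}(x)=(-1)^x\psi_i(x),\qquad\psi_i(M-x)=(-1)^i\psi_i(x),\label{eqn:symmetry}\\
(M-2x)\psi_i(x)=\alpha_i\psi_{i+1}(x)+\alpha_{i-1}\psi_{i-1}(x).\label{eqn:recurrence}
\end{gather}

Let $\Delta(X)$ be the product of the positive differences of elements of $X$. The complement of $X(\ld)$ in $\{0,\dots,M\}$ is $X^c=\{N-1+j-\ld'_j\mid1\le j\le m\}$. By Weyl's dimension formula, $\Pr(X)$ is proportional to $\Delta(X)\Delta(X^c)$, and
\[
\Delta(X)\Delta(X^c)=\Delta(\{0,\dots,M\})\,\frac{\Delta(X)^2}{\prod_{z\in X}z!\,(M-z)!}.
\]
Consequently
\begin{equation}\label{eqn:determinantal}
\Pr(X)=\det\big(\psi_i(z)\big)_{0\le i<N,\ z\in X}^2,
\end{equation}
since the two sides are proportional and the right side sums to $1$ by the Cauchy--Binet formula. In particular, the law of $X$ is invariant under $z\mapsto M-z$.

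Put $\Pi_a(x,y)=\sum_{i<a}\psi_i(x)\psi_i(y)$. By \eqref{eqn:determinantal}, $X$ is the determinantal process with projection kernel $\Pi_N$. Hence, for $I\subseteq\{0,\dots,M\}$, the number $\#(X\cap I)$ is distributed as a sum of independent Bernoulli variables \cite[Theorem 7]{HKPV06}, and
\begin{equation}\label{eqn:count}
\E\,\#(X\cap I)=\sum_{x\in I}\Pi_N(x,x),\qquad\Var\#(X\cap I)=\sum_{x\in I,\ y\notin I}\Pi_N(x,y)^2.
\end{equation}

The next lemma is Heine's classical formula together with its analogue for second moments.

\begin{lemma}\label{lem:Heine}
For every linear functional $L$ on the real polynomials of degree at most $N$,
\[
\E\,L(P_X)=2^{-N}L(K_N),\qquad\E\,L(P_X)^2=4^{-N}\binom MN\sum_{i=0}^N\binom Mi^{-1}L(K_i)^2.
\]
\end{lemma}

\begin{proof}
For $0\le i\le N$, let $D_i(X)$ be the determinant of $(\psi_a(z))$, where $a\in\{0,\dots,N\}\setminus\{i\}$ and $z\in X$. Then $\Pr(X)=D_N(X)^2$, and $\sum_XD_i(X)D_{i'}(X)=\delta_{ii'}$ by the Cauchy--Binet formula. We have
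\[
D_N(X)P_X=2^{-N}\binom MN^{1/2}\sum_{i=0}^N(-1)^{N-i}D_i(X)\binom Mi^{-1/2}K_i.
\]
Indeed, both sides have the same coefficient of $t^N$. At $z\in X$ the sum is the expansion of a determinant with two proportional columns, so both sides vanish on $X$. Now apply $L$. Multiplying by $D_N(X)$ and summing over $X$ gives the first formula. Squaring and summing gives the second.
\end{proof}

\section{Border ranks of permanent tensors}\label{sec:proof}

Throughout this section, $F$ is a dual generator of a regular sequence of quadrics $q_1,\dots,q_n$.

\subsection{Cutting the Koszul complex}
We first bound $\rho_F(E)$ by a partial Euler characteristic.

\begin{lemma}\label{lem:cut}
Let $E$ be a vector bundle on $\p$, let $0\le J\le N$, and put $b_j^i=\binom njh^i(E(-2j))$. Then
\[
\rho_F(E)\ge\sum_{j=0}^J(-1)^j\binom nj\chi(E(-2j))-\sum_{(i,j)\in\mathcal W_J}b_j^i.
\]
Here $\mathcal W_J$ consists of the pairs $(i,j)$, other than $(0,0)$ and $(N,n)$, such that either $j\le J$ and $i\ge j$, or $j>J$ and $i<j$.
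\end{lemma}

\begin{proof}
The quadrics have no common zero on $\p$. So their Koszul complex, with terms $C_j=\cO(-2j)^{\oplus\binom nj}$, breaks into exact sequences of vector bundles
\[
0\to Z_j\to C_j\to Z_{j-1}\to0\qquad(1\le j\le N),
\]
where $Z_0=\cO$ and $Z_N=\cO(-2n)$. Tensor with $E$ and consider the connecting maps
\[
\partial_j:H^{j-1}(E\otimes Z_{j-1})\to H^j(E\otimes Z_j).
\]
Their composite is a map $\partial:H^0(E)\to H^N(E(-2n))$.

We claim that $\rank\partial=\rho_F(E)$. For $E=\cO$, each $\partial_j$ is injective because $H^{j-1}(C_j)=0$. Thus $\eta=\partial(1)$ is a nonzero element of $H^N(\cO(-2n))=S_n^*$. By naturality, $\partial$ is multiplication by $\eta$ for every $E$. For $E=\cO(n)$, the map $\partial_1$ kills $(q_1,\dots,q_n)_n$. Hence $\eta$ is a nonzero multiple of $F$. The claim now follows from the Serre duality $H^N(E(-2n))=H^0(E^*(n))^*$.

The cokernel of $\partial_j$ has dimension at most $b_j^j$, and its kernel has dimension at most $b_j^{j-1}$. Factoring $\partial$ through $H^J(E\otimes Z_J)$, we obtain
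\[
\rho_F(E)\ge h^J(E\otimes Z_J)-\sum_{j=1}^Jb_j^j-\sum_{j=J+1}^Nb_j^{j-1}.
\]
The same short exact sequences give
\[
(-1)^J\chi(E\otimes Z_J)=\sum_{j=0}^J(-1)^j\binom nj\chi(E(-2j))
\]
and, for $a\ge1$,
\[
h^{J+a}(E\otimes Z_J)\le\sum_{j=0}^Jb_j^{j+a},\qquad h^{J-a}(E\otimes Z_J)\le\sum_{j=J+1}^nb_j^{j-1-a}.
\]
Since $h^J\ge(-1)^J\chi-\sum_{i\ne J}h^i$, the lemma follows.
\end{proof}

\subsection{Estimates for a random partition}\label{subsec:estimates}
In this subsection and the next, $n$ is larger than a suitable absolute constant, and
\[
k=\lceil10^4\log n\rceil,\qquad m=n-2k,\qquad \ell=n-k-1,\qquad t_j=2j-k-1.
\]
Then $M=2\ell$, $N=\ell+k$, and $M-t_j=t_{n-j}$. Also $E_X(-2j)=\s_\ld Q(-t_j-1)$, so Theorem~\ref{thm:Bott} describes all the terms in Lemma~\ref{lem:cut}. We estimate in turn the error terms with $j$ near $0$ or $n$, the remaining error terms, and the main term.

Call $X$ \emph{good} if
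\[
\#\{z\in X\mid z\le t_j\}<j\quad\text{and}\quad\#\{z\in X\mid z\ge M-t_j\}<j\qquad\text{for all }1\le j<n/10.
\]

\begin{lemma}\label{lem:good}
The probability that $X$ is not good is at most $n^{-13}$.
\end{lemma}

\begin{proof}
Fix $1\le j<n/10$, and put $I=\{0,\dots,t_j\}$ and $Y=\#(X\cap I)$. By the reflection $z\mapsto M-z$ and a union bound, it suffices to show $\Pr(Y\ge j)\le n^{-14}$. We may assume $t_j\ge0$, so that $\#I=2j-k$.

\emph{The mean.} By \eqref{eqn:symmetry} and orthogonality, $\Pi_\ell(x,x)\le1/2$. By \eqref{eqn:recurrence}, for every $i$,
\[
\sum_x(M-2x)^2\psi_i(x)^2=\alpha_i^2+\alpha_{i-1}^2\le\frac{(M+1)^2}2.
\]
For $x\in I$ we have $M-2x\ge2n-4j\ge\frac45(M+1)$. Since $\psi_i^2$ is invariant under the reflection, it follows that $\sum_{x\in I}\psi_i(x)^2\le\frac{25}{64}<\frac25$. We use this for the $k$ indices $\ell\le i<N$ and get
\[
\E\,Y\le\frac{2j-k}2+\frac{2k}5=j-\frac k{10}.
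\]

\emph{The variance.} The kernel $\Pi_N-\Pi_\ell$ is a projection of rank $k$, so the squares of its entries sum to $k$. By \eqref{eqn:count},
\begin{equation}\label{eqn:variance}
\Var Y\le2k+2\sum_{x\in I,\ y\notin I}\Pi_\ell(x,y)^2.
\end{equation}
If $x\ne y$ have the same parity, then \eqref{eqn:symmetry} and orthogonality give $\Pi_\ell(x,y)=-\frac12\psi_\ell(x)\psi_\ell(y)$. These pairs contribute at most $1/4$ to the sum.

Now consider a pair of opposite parity. As $\Pi_\ell$ is symmetric, we may name its members $x=2a$ and $y=2b+1$, whichever of them lies in $I$. By \eqref{eqn:symmetry}, $\psi_\ell(y)=0$. So the Christoffel--Darboux formula for \eqref{eqn:recurrence} reads
\[
2(y-x)\Pi_\ell(x,y)=\sqrt{\ell(\ell+1)}\,\psi_\ell(x)\psi_{\ell-1}(y).
\]
From \eqref{eqn:generating} we get $K_x(\ell)=\pm\binom\ell a$ and $K_y(\ell-1)=\pm2\binom{\ell-1}b$. Put $\beta_a=4^{-a}\binom{2a}a$. The symmetry $\psi_i(x)=\psi_x(i)$ then gives
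\[
\psi_\ell(x)^2=\beta_a\beta_{\ell-a},\qquad\psi_{\ell-1}(y)^2=\frac{y(M-y)}{\ell(\ell+1)}\,\beta_b\beta_{\ell-1-b}.
\]
Let $d=|x-y|$. Using $\beta_a\le(2a+1)^{-1/2}$, we find
\[
\Pi_\ell(x,y)^2\le\frac1{4d^2}\sqrt{\frac{y(M-y)}{(x+1)(M-x+1)}}
\le\frac1{4d^2}\left(1+\sqrt{\frac d{x+1}}+\sqrt{\frac d{M-x+1}}\right).
\]
For each odd $d$, at most $d$ pairs at distance $d$ have exactly one member in $I$, and their even members are distinct. Since $\sum_{i=1}^di^{-1/2}\le2\sqrt d$, these pairs contribute at most $5/(4d)$. Thus \eqref{eqn:variance} gives
\[
\Var Y\le2k+\tfrac12+\tfrac52(1+\log M)\le3k.
\]

Finally, Bernstein's inequality for sums of independent Bernoulli variables yields
\[
\Pr(Y\ge j)\le\exp\left(-\frac{(k/10)^2}{2(3k+k/30)}\right)\le e^{-k/700}\le n^{-14}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:middle}
If $n/10\le j\le9n/10$, then $\binom nj\,\E\,|P_X(t_j)|\le2^{n+1}(3/4)^{k/2}$.
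\end{lemma}

\begin{proof}
Here $0\le t_j\le M$. Apply Lemma~\ref{lem:Heine} to evaluation at $t_j$. Since $\sum_i\psi_i(t_j)^2=1$ and $\binom MN\le2^M$, we get
\[
\E\,P_X(t_j)^2\le4^{M-N}\binom M{t_j}^{-1}=4^{n-2k-1}\binom M{t_j}^{-1}.
\]
On the other hand,
\[
\binom nj^2\le\binom{2n}{2j}\le\binom M{t_j}\left(\frac{4n^2}{(2j-k)(2n-2j-k)}\right)^{k+1}\le12^{k+1}\binom M{t_j},
\]
because $n^2/(j(n-j))\le100/9$ and $k=o(n)$. Hence $\binom nj^2\,\E\,P_X(t_j)^2\le3\cdot4^n(3/4)^k$. The Cauchy--Schwarz inequality completes the proof.
\end{proof}

For the main term, put
\[
L_J(f)=\sum_{j=0}^J(-1)^j\binom njf(t_j).
\]
From now on $J=\lfloor N/2\rfloor$ and $L=\frac12(L_J+L_{N-J})$.

\begin{lemma}\label{lem:main_term}
We have
\[
\E\,L(P_X)=(1+o(1))\frac{2^n}{\sqrt{\pi k}}\qquad\text{and}\qquad\E\,L(P_X)^2\le8n^44^n.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:Heine}, we need the numbers $L(K_i)$ for $i\le N$.

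\emph{An integral formula.} Define
\begin{align*}
\theta_j&=(-1)^j\binom nj(1-w)^{2j}(1+w)^{2n-2j},\\
R_j&=(-1)^jn\binom{n-1}j(1-w)^{2j+1}(1+w)^{2n-2j-1},
\end{align*}
with $R_{-1}=0$, and let $\Theta=\frac12\big(\sum_{j\le J}\theta_j+\sum_{j\le N-J}\theta_j\big)$. By \eqref{eqn:generating},
\[
L(K_i)=[w^i]\ \Theta(w)(1-w^2)^{-k-1}.
\]
Differentiation gives
\[
n\theta_j-w\theta_j'=\left(j\,\frac{1+w}{1-w}+(n-j)\frac{1-w}{1+w}\right)\theta_j=R_j-R_{j-1}.
\]
Put $\nu=2J+1$, $\epsilon=n-\nu\in\{0,1\}$, and $\gamma=2^\epsilon n\binom{n-1}J$. Summing over $j$, we obtain
\[
n\Theta-w\Theta'=\tfrac12(R_J+R_{N-J})=(-1)^J\gamma\,w^\epsilon(1-w^2)^\nu.
\]
This determines the coefficients of $\Theta$ below degree $n$:
\[
\Theta\equiv(-1)^J\gamma\sum_{a=0}^J\frac{(-1)^a}{\nu-2a}\binom\nu aw^{\epsilon+2a}\pmod{w^n}.
\]
So for $i\le N$ we have $L(K_i)=0$ unless $i=\epsilon+2b$ with $0\le b\le J$. In that case we substitute $1/(\nu-2a)=\int_0^1s^{2J-2a}\,ds$ and get
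\begin{equation}\label{eqn:integral}
L(K_{\epsilon+2b})=(-1)^{J-b}\gamma\int_0^1s^{2(J-b)}\,[u^b]f_s(u)\,ds,\qquad f_s(u)=\frac{(1+u)^\nu}{(1+s^2u)^{k+1}}.
\end{equation}

For $0\le s<1$, write
\[
f_s(u)=\left(\frac2{1+s^2}\right)^{k+1}(1+u)^{\nu-k-1}g_s(u)^{k+1},\qquad g_s(u)=\frac{(1+s^2)(1+u)}{2(1+s^2u)}.
\]
The M\"obius map $g_s$ sends the closed unit disc onto the disc with diameter $[0,1]$, and $g_s(u)-1=\frac{(1-s^2)(u-1)}{2(1+s^2u)}$. Therefore
\begin{equation}\label{eqn:g}
|g_s(u)|\le1\quad\text{and}\quad|g_s(u)-1|\le\tfrac12|1-u|\qquad\text{for }|u|\le1.
\end{equation}

\emph{The first moment.} The index $i=N$ corresponds to $b=J$. By \eqref{eqn:g}, we have $|g_s^{k+1}-g_0^{k+1}|\le(k+1)|1-u|$ on the unit circle. Since $f_0=(1+u)^\nu$, Cauchy's integral formula gives
\[
\left|(1+s^2)^{k+1}[u^J]f_s-\binom\nu J\right|
\le\frac{2^\nu(k+1)}{\pi}\int_{-\pi}^\pi\cos^{\nu-k-1}\frac\phi2\,\left|\sin\frac\phi2\right|d\phi
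=O\left(\frac{2^nk}n\right).
\]
This is $o\big(\binom\nu J\big)$ uniformly in $s$, because $k=o(\sqrt n)$. Hence
\[
\E\,L(P_X)=2^{-N}L(K_N)=(1+o(1))\,2^{-N}\gamma\binom\nu J\int_0^1\frac{ds}{(1+s^2)^{k+1}}.
\]
By Stirling's formula, $2^{-N}\gamma\binom\nu J\sim2^{n+1}/\pi$. The integral is asymptotic to $\frac12\sqrt{\pi/k}$. This proves the first assertion.

\emph{The second moment.} Let $i=\epsilon+2b\le N$ and $0<r\le1$. Apply Cauchy's estimate on $|u|=r$ in \eqref{eqn:integral}. By \eqref{eqn:g} and the inequalities $2(\nu-k-1)\le M$ and $2b\le i$,
\[
L(K_i)^2\le\gamma^24^{k+1}(1+r)^Mr^{-i}.
\]
If $i\le\ell$, take $r=i/(M-i)$, or let $r\to0$ when $i=0$. The $i$-th term in the expansion of $(1+r)^M$ is then the largest, so $(1+r)^Mr^{-i}\le(M+1)\binom Mi$. If $\ell<i\le N$, take $r=1$ and use $\binom MN\le\binom Mi$. In both cases
\[
\binom MN\binom Mi^{-1}L(K_i)^2\le\gamma^24^{k+1}(M+1)2^M\le2n\gamma^24^n.
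\]
There are at most $n$ indices $i$, and $\gamma\le2n\cdot2^N$. So Lemma~\ref{lem:Heine} gives $\E\,L(P_X)^2\le8n^44^n$.
\end{proof}

\subsection{Proof of the lower bound}

\begin{thmmain}
There is an absolute constant $c>0$ such that, for all $n\ge2$,
\[
c\,\frac{2^n}{\sqrt{\log n}}\le\brk(\per_n)\le2^{n-1}.
\]
The lower bound holds for every dual generator $F\in V^{\otimes n}$ of a regular sequence of $n$ quadrics.
\end{thmmain}

\begin{proof}
The upper bound is \eqref{eqn:Glynn}. Since $\brk(F)\ge1$, it suffices to prove the lower bound for large $n$.

Let $X$ be good. By Theorem~\ref{thm:Bott}, the bundle $E_X(-2j)$ can have cohomology only in degree $i_j=\#\{z\in X\mid z<t_j\}$. We have $i_0=0$ and $i_n=N$, because $t_0<0$ and $t_n>M$. Goodness gives
\[
i_j<j\quad\text{for }1\le j<\frac n{10},\qquad i_j\ge N-(n-j-1)=j\quad\text{for }\frac{9n}{10}<j<n.
\]
So only indices with $n/10\le j\le9n/10$ contribute to the sums over $\mathcal W_J$ and $\mathcal W_{N-J}$. Apply Lemma~\ref{lem:cut} with $J$ and with $N-J$, and take the average. This gives
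\[
\frac{\rho_F(E_X)}{\rank E_X}\ge L(P_X)-\sum_{n/10\le j\le9n/10}\binom nj|P_X(t_j)|.
\]
When $X$ is not good, we use only $\rho_F(E_X)\ge0$. By the Cauchy--Schwarz inequality and Lemmas~\ref{lem:good}, \ref{lem:middle}, and \ref{lem:main_term},
\begin{align*}
\E\left[\frac{\rho_F(E_X)}{\rank E_X}\right]
&\ge\E\,L(P_X)-\big(n^{-13}\,\E\,L(P_X)^2\big)^{1/2}-n\,2^{n+1}(3/4)^{k/2}\\
&=(1+o(1))\frac{2^n}{\sqrt{\pi k}}.
\end{align*}
None of these estimates depends on $F$. Since $k=\lceil10^4\log n\rceil$, we conclude from \eqref{eqn:average} that, for all large $n$,
\begin{equation}\label{eqn:final}
\brk(F)\ge\frac{\rank\Phi_k(F)}{2^{Nm}}\ge\frac{2^n}{200\sqrt{\log n}}.
\end{equation}
This proves the theorem.
\end{proof}

\subsection{Two free factors}
For the staircase partition, all error terms in Lemma~\ref{lem:cut} vanish. The corresponding bundle is the Ulrich bundle on the second Veronese embedding found by Eisenbud, Schreyer, and Weyman \cite{ESW03}. Its pairing \eqref{eqn:pairing} is the Young flattening of \cite{Oed16,Han26}.

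\begin{thmmain}
Let $n\ge3$. The tensor $\per_n$ lies in the Zariski closure of the set of tensors
\[
\sum_{i=1}^r u_i\otimes v_i^{\otimes(n-2)}\otimes w_i\qquad(u_i,v_i,w_i\in V)
\]
if and only if $r\ge2^{n-1}$.
\end{thmmain}

\begin{proof}
Sufficiency follows from \eqref{eqn:Glynn}. For necessity, let $F=\per_n$, $\ld=(n-2,n-3,\dots,1,0)$, $U=\s_\ld Q$, and $E=U(1)$. Then $X(\ld)=\{0,2,\dots,2N-2\}$. By Theorem~\ref{thm:Bott}, the bundles $E(-2j)$ with $1\le j\le N$ have no cohomology, $E$ has only $H^0$, and $E(-2n)$ has only $H^N$. Lemma~\ref{lem:cut} with $J=0$ gives
\[
\rho_F(E)\ge\chi(E)=P_X(-2)\rank U=2^{n-1}\rank U.
\]

Since $\det Q=\cO(1)$, we have $U^*(n-2)\cong U$. This gives a pairing $\langle\ ,\ \rangle:H^0(U)\times H^0(U)\to S_{n-2}$. For $T\in V\otimes\Sym^{n-2}V\otimes V$, define a bilinear form $\Psi(T)$ on $(V^*\otimes H^0(U))\times(H^0(U)\otimes V^*)$ by
\[
\Psi(T)(\xi\otimes\sigma,\ \sigma'\otimes\xi')=T(\xi\otimes\langle\sigma,\sigma'\rangle\otimes\xi').
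\]
It is linear in $T$. For $T=u\otimes v^{\otimes(n-2)}\otimes w$ it factors through the fiber of $U$ at $[v]$, so its rank is at most $\rank U$. Hence $\rank\Psi(T)\le r\rank U$ on the closure in the statement.

The form $\Psi(F)$ is the pullback of \eqref{eqn:pairing} along the multiplication maps
\[
V^*\otimes H^0(U)\to H^0(E),\qquad H^0(U)\otimes V^*\to H^0(E^*(n))\cong H^0(U(1)).
\]
Both maps are nonzero and have $\GL(V)$-invariant image in an irreducible module, so both are surjective. Thus $\rank\Psi(F)=\rho_F(E)\ge2^{n-1}\rank U$, which forces $r\ge2^{n-1}$.
\end{proof}

\section{Final remarks}

\subsection{Border cactus ranks}
The \emph{cactus rank} of $T\in V^{\otimes n}$ is the least length of a finite subscheme of the Segre variety whose span contains $T$. Passing to Zariski closures defines the \emph{border cactus rank}. The cactus rank of $\per_n$ is $2^{n-1}$ by \cite{HJKKS26}, but this does not bound the border cactus rank from below.

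If a matrix of linear forms has rank at most $a$ on a smooth projective variety, then it has rank at most $ra$ on the span of every subscheme of length $r$ \cite[Theorem 1.3]{Buc26}; see also \cite{Gal17}. Applying this to $\Phi_k$ and using \eqref{eqn:final}, we obtain the following.

\begin{proposition}
Let $\Bbbk$ be algebraically closed. For all large $n$, every dual generator $F\in V^{\otimes n}$ of a regular sequence of $n$ quadrics has border cactus rank at least $2^n/(200\sqrt{\log n})$.
\end{proposition}

\subsection{The remaining factor}
The equality $\brk(\per_n)=2^{n-1}$ asked about in \cite{Han26} is not proved here. Our constant is also too small to improve the bounds of \cite{HJK25} for $n\le7$.

The loss comes from the choice of $k$. The main term has order $2^n/\sqrt k$, while our treatment of the error terms requires $k$ to be at least a constant multiple of $\log n$. Lemma~\ref{lem:cut} subtracts each unwanted cohomology group in full and ignores any cancellation among these groups. By \eqref{eqn:rank_method}, a positive answer to the following question would give $\brk(\per_n)=\Theta(2^n)$.

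\begin{question}
Are there a fixed $k$ and a constant $c>0$ such that
\[
\rank\Phi_k(\per_n)\ge c\,2^n\cdot2^{(n-1)(n-2k)}
\]
for all large $n$?
\end{question}

\end{document}
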